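\documentclass[a4paper,11pt]{article}
\usepackage[margin=70pt]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newcommand{\dist}{\mathrm{dist}}
\newcommand{\cp}{\mathrm{cap}}
\newcommand{\quo}{\mathrm{quo}}
\newcommand{\CC}{\mathcal{C}}
\newcommand{\DTS}{\textsc{Distance-$d$ Token Sliding}}

\begin{document}
\title{Distance-$d$ independent set reconfiguration on trees}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
In \DTS, identical tokens stand on the vertices of a graph and must stay at distance at least $d$ from one another.
The question is whether one given placement can be turned into another by moving one token at a time along an edge.
The case $d=2$ is the classical sliding problem for independent sets.
For $d\ge3$, Hoang [WALCOM 2023] left the complexity open on trees, on interval graphs, and on chordal graphs.

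We settle all three cases.
The problem is PSPACE-complete on chordal graphs for every fixed $d\ge3$, and it is solvable in polynomial time on interval graphs.
Our main result is an $O(n^2)$-time algorithm for $n$-vertex trees, which allows arbitrary positive edge lengths and takes $d$ as part of the input.
As Ito et al.\ [MFCS 2022] do for polytrees, we count the tokens that must cross each edge, and route them one whole path at a time.
For yes-instances on trees we construct a sequence of $O(n^3)$ slides.
This bound is tight for every fixed $d\ge3$, whereas $O(n^2)$ slides are known to suffice for $d=2$.
\end{abstract}

\section{Introduction}
A reconfiguration problem takes two feasible solutions of a combinatorial problem and asks whether a chain of small modifications leads from one to the other through feasible solutions (see the surveys~\cite{Nis18,BMNS22}).
Much of the area has grown around independent sets, viewed as placements of tokens on vertices.
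Under Token Jumping~\cite{KMM12} a token may move to any vertex, and under Token Sliding~\cite{HD05} it may move only to a neighbor.

Independence requires the tokens to be at distance at least $2$.
Hoang~\cite{Hoa23} studied what happens when $2$ is replaced by a larger number $d$.
We call the sliding version \DTS.
His table of results~\cite[Table~1]{Hoa23} has three unknown entries, all for sliding with $d\ge3$: chordal graphs, trees, and interval graphs.
For jumping one can reduce to $d=2$ by passing to the $(d-1)$-th power of the graph, but he showed that this reduction fails for sliding.

The known approach to trees also breaks down.
For $d=2$, Demaine et al.~\cite{Dem15} gave a linear-time algorithm, based on the fact that tokens that can never move are the only obstruction.
Now let $d\ge3$, join three paths of length $d-1$ at a common endpoint, and put tokens on two of the three leaves.
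Both tokens can move, yet neither can ever reach the center.

In this paper, we resolve the three open cases.
First, \DTS\ is PSPACE-complete on chordal graphs for every fixed $d\ge3$ (Theorem~\ref{thm:chordal}).
Second, as our main result, we characterize the yes-instances on trees and recognize them in $O(n^2)$ time, where $n$ is the number of vertices (Theorem~\ref{thm:tree}).
The running time does not depend on $d$, and the edges may have arbitrary positive lengths.
We also construct a reconfiguration sequence in $O(n^3)$ time.
This is optimal, because for every fixed $d\ge3$ there are unweighted trees on which $\Omega(n^3)$ slides are necessary (Theorem~\ref{thm:lower}).
For $d=2$ the worst case is $\Theta(n^2)$~\cite{Dem15}.
Third, the problem is solvable in polynomial time on interval graphs (Theorem~\ref{thm:interval}).
The first and third results are short adaptations of known arguments, and most of the paper concerns trees.

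A point of comparison is the work of Ito et al.~\cite{Ito22} on sliding in polytrees with $d=2$.
They attach to each edge $e$ the net number $w(e)$ of tokens that must cross it, and they decompose $w$ into paths that match initial to target positions.
Once local obstructions are excluded, such as two tokens competing for one vertex, the paths can be chosen and ordered so that the tokens traverse them one after another.
This cannot hold for arbitrary placements in our setting, since it would give sequences of quadratic length.
We identify a family of placements, the \emph{packed} sets, for which it does hold.
A packed set keeps its tokens as far from a chosen root as their number permits, and one path move suffices to shift the root to a neighbor.
By walking the root around the tree, we discover all vertices that a token can ever occupy.
The lower bound also rests on $w$: we force it to oscillate many times, with large amplitude, on many edges.

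\paragraph*{Related work}
For $d=2$, the sliding problem is PSPACE-complete on planar graphs~\cite{HD05} and on split graphs~\cite{Bel21}.
It is solvable in polynomial time on interval graphs~\cite{BB17,Bri21} and on block graphs~\cite{FP24}.
For $d\ge3$, it is PSPACE-complete on perfect graphs and on planar subcubic graphs of bounded bandwidth, but polynomial on split graphs~\cite{Hoa23}.
Siebertz~\cite{Sie18} studied the parameterized complexity of distance-$d$ independent set reconfiguration under token addition and removal.
Distance constraints have also been considered in unlabeled multi-agent pathfinding~\cite{STO26}.

Several of our ingredients have precedents.
Counting tokens on the two sides of an edge is a standard tool for pebble motion on trees without distance constraints (see~\cite{Cal26}).
Pushing tokens into a canonical position is used in~\cite{Dem15,BB17,Bri21}, and capacities of subgraphs are used in~\cite{FP24}.
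Very recently, Hoang~\cite{Hoa26} gave an $O(kn^2)$-time decision algorithm for a different sliding problem on trees, that of $k$-path vertex covers, with an exponential bound on the sequence length.
His recurrence, like ours, summarizes a rooted subtree by a token count and a residual length.

\section{Preliminaries}
\subsection{Graph notation}
Graphs $G=(V,E)$ are finite, simple, and undirected, and $n=|V|$.
We write $X+v$ and $X-v$ for $X\cup\{v\}$ and $X\setminus\{v\}$, and $\dist$ for the shortest-path distance.
Edges have unit length and $d\ge2$ is an integer, except in Section~\ref{sec:tree}.
There, $d$ and the edge lengths are arbitrary positive numbers, and an addition or comparison counts as one step.

Let $T$ be a tree. We identify subtrees with their vertex sets and denote the $u$--$v$ path by $P(u,v)$.
For an edge traversed in the direction $e=(u,v)$, let $V_e$ be the component of $T-uv$ containing $u$.
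Following~\cite{Ito22}, for vertex sets $X$ and $Y$ of equal size we define
\[
 w(e;X,Y)=|X\cap V_e|-|Y\cap V_e|.
\]
Reversing $e$ changes the sign of this number.

\subsection{Definition of \DTS}
A \emph{configuration} is a set of vertices with pairwise distances at least $d$. We call its elements \emph{tokens}.
A \emph{slide} replaces a configuration $C$ by a configuration $C-u+v$, where $u\in C$, $v\notin C$, and $uv\in E$.
A \emph{reconfiguration sequence} is a sequence of configurations, each obtained from the previous one by a slide.
Its \emph{length} is the number of slides.
We write $I\sim J$ if such a sequence leads from $I$ to $J$. This is an equivalence relation.

\begin{description}
\item[Problem] \DTS
\item[Instance] A graph $G$ and configurations $I$ and $J$ with $|I|=|J|$.
\item[Question] Does $I\sim J$ hold?
\end{description}

The \emph{range} $R(I)$ is the union of all configurations $C$ with $C\sim I$.
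In every sequence from $I$ to $J$ on a tree, $w(e;I,J)$ is the number of slides along $e$ minus the number of slides along its reverse.

Two vertices are \emph{far} from each other if their distance is at least $d$.
Two sets are far if every vertex of one is far from every vertex of the other.
If $s\in C$ and some $s$--$t$ path is far from $C-s$, then the token on $s$ can slide along this path to $t$.
We call this a \emph{path move}, and we allow $s=t$.
On a tree we use the following fact without comment: if $x$ is far from $v$ and $v\in P(x,y)$, then $x$ is far from $y$.

\section{Hardness results}
We begin with chordal graphs.
Belmonte et al.~\cite{Bel21} proved that the problem with $d=2$ is PSPACE-complete on split graphs.
We attach pendant paths to such a graph, a device that Hoang~\cite{Hoa23} used for Token Jumping.

\begin{theorem}\label{thm:chordal}
For every fixed $d\ge3$, \DTS\ is PSPACE-complete on chordal graphs.
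\end{theorem}
\begin{proof}
A sequence can be guessed slide by slide, so the problem is in PSPACE by Savitch's theorem.
Let $G$ be a split graph, with clique $K$ and independent set $S$.
Obtain a chordal graph $G'$ by attaching to each $s\in S$ a path $L_s$ of length $d-2$ from $s$ to a new leaf $s^*$.
For an independent set $X$ of $G$, let $X^*=(X\cap K)\cup\{s^*\mid s\in X\cap S\}$.
This is a configuration of $G'$, because $|X\cap K|\le1$ and $s^*$ is far from every vertex of $G$ that is neither equal nor adjacent to $s$.
We claim that $I\sim J$ in $G$ with threshold $2$ if and only if $I^*\sim J^*$ in $G'$ with threshold $d$.

A slide inside $K$ can be copied from $G$ to $G'$.
During a slide between $s\in S$ and $c\in K$, all other tokens lie on vertices $t\in S-s$ that are not adjacent to $c$.
Each such $t^*$ is far from $L_s+c$, so a path move between $s^*$ and $c$ simulates the slide.

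Conversely, project every $L_s$ onto $s$.
The diameter of $L_s$ is less than $d$, and so is that of $L_s+c$ for every neighbor $c\in K$ of $s$.
Hence each configuration of $G'$ projects to an independent set of $G$ of the same size.
A slide in $G'$ either leaves the projection unchanged or projects to a slide in $G$.
\end{proof}

Our second result is an unconditional lower bound for trees.

\begin{theorem}\label{thm:lower}
For all integers $d\ge3$ and $m\ge1$, there is a yes-instance on a tree with $O(dm)$ vertices for which every reconfiguration sequence has length $\Omega(m^3)$.
\end{theorem}
\begin{proof}
The tree consists of a path, the \emph{spine}, and pendant paths, the \emph{legs}.
A leg runs from its \emph{foot} on the spine to its \emph{tip}.
The \emph{middle} consists of consecutive spine vertices $u_0,\dots,u_{2m}$, each with a leg of length $d-1$.
Two identical \emph{arms} are attached, the first to $u_0$ and the second to $u_{2m}$.
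Read from the middle outward, the spine of an arm is
\[
 s_1,p_1,q_1,\ s_2,p_2,q_2,\ \dots,\ s_{2m-1},p_{2m-1},q_{2m-1}.
\]
\emph{Cell} $j$ of the arm consists of $s_j,p_j,q_j$ and the following legs:
\begin{itemize}
\item a leg of length $d-2$ with foot $p_j$ and tip $a_j$;
\item a leg of length $d-1$ with foot $q_j$ and tip $b_j$;
\item for odd $j$ only, a \emph{spare} leg of length $d$ with foot $q_j$ and tip $c_j$.
\end{itemize}
Put $h_j=1$ for odd $j$ and $h_j=0$ for even $j$.
Let $J$ be the set of all tips of the two arms.
Let $I$ consist of all tips $a_j,b_j$ of the two arms and of $2m$ of the $2m+1$ middle tips.
Any two tips are far, and $|I|=|J|$.

\smallskip\noindent\emph{A sequence exists.}
The spine vertices that are not far from $a_j$ are $s_j,p_j,q_j$.
For the tip of a leg of length $d-1$, the only such vertex is its foot, and for $c_j$ there is none.
When all tokens are on tips, a token can move to an empty tip whenever the spine segment between the two feet is far from the other tokens.

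Say that an arm is \emph{cleared up to $j$} if $a_1,\dots,a_j$ are empty and $a_i,b_i$ are occupied for all $i>j$.
Suppose that all tokens are on tips, one arm is cleared up to $j$, and the other is cleared up to $0$.
We work in the former arm and write $b_0$ for the middle tip closest to it.
The \emph{pool} consists of the middle tips and the tips $b_i,c_i$ of cells $1,\dots,j$.
A token can move, in either direction and provided its destination is empty, between consecutive middle tips, between $b_{i-1}$ and $b_i$, and between $b_i$ and $c_i$, for $1\le i\le j$.
These pairs form a connected graph on the pool.
Identical pebbles on a connected graph can be rearranged arbitrarily (see, e.g.,~\cite{CDP08}), so the same holds for the tokens in the pool.
This gives two operations.
\begin{itemize}
\item If $j<2m-1$ and the pool has an empty tip, make $b_j$ empty and move the token on $a_{j+1}$ to $b_j$.
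The arm is now cleared up to $j+1$.
\item Suppose $j\ge1$. At most $2m-h_j$ spare tips lie outside the pool, so the pool holds at least $(2m+2j)-(2m-h_j)\ge2+h_j$ tokens.
Put tokens on $b_{j-1}$, on $b_j$, and on $c_j$ if it exists, and move the token on $b_{j-1}$ to $a_j$.
The arm is now cleared up to $j-1$, and all tips of cell $j$ are occupied.
\end{itemize}
Suppose that at least $t$ spare tips of the other arm are occupied, where $0\le t<m$.
The pool has $2m+1+j+\lceil j/2\rceil$ tips and at most $2m+2j-t$ tokens, so it has an empty tip whenever $j\le2t$.
We can therefore go from $j=0$ to $j=2t+1$ and back to $j=0$.
This fills the first $t+1$ spare tips of our arm and does not touch the other arm.
Doing this in alternating arms for $t=0,\dots,m-1$, and once more for $t=m-1$, leads from $I$ to $J$.

\smallskip\noindent\emph{Every sequence is long.}
Fix a sequence from $I$ to $J$, and let $C$ be its current configuration.
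In the first arm, let $e_j$ be the spine edge leading from $s_j$ toward the middle.
Put $\varphi_j=w(e_j;I,C)$ and $\varphi_{2m}=0$.
Then $\varphi_j-\varphi_{j+1}$ equals $2$ minus the number of tokens in cell $j$.
Let $M_j\ge0$ be the largest value of $\varphi_j$ so far.

No vertex of cell $j$ other than $c_j$ is far from $q_j$.
When $q_j$ is occupied for the first time, no token has yet left $q_j$.
At that moment $\varphi_{j+1}\ge0$ and cell $j$ holds exactly one token. Hence
\begin{equation}\label{eq:first}
 M_j\ge1\quad\text{once $q_j$ has been occupied.}
\end{equation}
When $\varphi_{j+1}$ first attains a given positive value, a token has just entered $q_j$, so cell $j$ holds at most $1+h_j$ tokens. Hence
\begin{equation}\label{eq:second}
 M_{j+1}\ge1\quad\text{implies}\quad M_j\ge M_{j+1}+1-h_j.
\end{equation}
By \eqref{eq:first} and \eqref{eq:second}, a token can be on the spare leg of cell $2t-1$ only if $M_1\ge t$.

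Cell $j$ is covered by the following sets of diameter less than $d$: the leg of $a_j$ together with $s_j$ and $q_j$; the leg of $b_j$; and, for odd $j$, the spare leg without its foot.
So the arm holds at most $M_1$ more tokens than it does in $I$, that is, $\varphi_1\ge-M_1$.
The corresponding quantities $\varphi_1',M_1'$ of the second arm satisfy $\varphi_1'\ge-M_1'$.
Each middle leg, foot included, holds at most one token.
Thus any union of middle legs holds at most one more token than it does in $I$.
In particular $\varphi_1+\varphi_1'\le1$, and so at all times
\begin{equation}\label{eq:alternate}
 M_1\le M_1'+1\qquad\text{and}\qquad M_1'\le M_1+1.
\end{equation}

At the end, $M_1,M_1'\ge m$.
For $t\le m$, let $\tau_t$ and $\tau_t'$ be the first times at which $\varphi_1=t$ and $\varphi_1'=t$, respectively.
By \eqref{eq:alternate}, we have $\tau_2<\tau_4'<\tau_6<\tau_8'<\cdots$.
For each of the $2m$ edges $e=(u_{i-1},u_i)$,
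\[
 \varphi_1-1\le w(e;I,C)\le1-\varphi_1'.
\]
Between the listed times with indices $t$ and $t+2$, each of these edges is therefore traversed at least $2t$ times.
Summing over even $t\le m-2$ gives $\Omega(m^3)$ slides.
\end{proof}

\section{Quadratic-time algorithm for trees}\label{sec:tree}
We now prove the main result.

\begin{theorem}\label{thm:tree}
Let $T=(V,E)$ be a tree with positive edge lengths, let $d>0$, and let $I$ and $J$ be configurations of equal size.
Then $I\sim J$ if and only if
\begin{description}
\item[{\rm (R1)}] $R(I)=R(J)$, and
\item[{\rm (R2)}] $w(e;I,J)=0$ for every edge $e$ with an endpoint outside $R(I)$.
\end{description}
These conditions can be checked in $O(n^2)$ time.
If they hold, a reconfiguration sequence of length $O(n^3)$ can be constructed in $O(n^3)$ time.
\end{theorem}

\subsection{Packed sets and path matchings}
Let $(Z,r)$ be a subtree $Z$ of $T$ rooted at $r$. In this subsection there are no tokens outside $Z$.
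For $v\in Z$, let $Z_v$ consist of $v$ and its descendants in $Z$, and write $X_v=X\cap Z_v$.

We define a \emph{capacity} $\cp(v)$ and a vertex $z(v)\in Z_v$ from the leaves upward.
A child $x$ of $v$ is \emph{deep} if $z(x)$ is far from $v$, and \emph{shallow} otherwise.
Its \emph{quota} is
\[
 \quo(x)=\begin{cases}\cp(x)+1&\text{if $x$ is deep,}\\ \cp(x)&\text{if $x$ is shallow.}\end{cases}
\]
Let $\cp(v)$ be the sum of the quotas of the children of $v$.
Among $v$ and the vertices $z(x)$ for shallow children $x$, let $z(v)$ be the one farthest from $v$.
Ties are broken by a fixed linear order on $V$.
Note that $\dist(v,z(v))<d$, and that a leaf has $\cp(v)=0$ and $z(v)=v$.
These values depend only on the rooted tree $(Z_v,v)$.
We write $\cp(Z,r)$ and $z(Z,r)$ for the values at the root.

Packed sets are defined by the same recursion. A set $X\subseteq Z_v$ is
\begin{itemize}
\item \emph{loose} in $Z_v$ if $v\notin X$ and, for every child $x$, the set $X_x$ is packed in $Z_x$ and $|X_x|\le\quo(x)$;
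\item \emph{full} in $Z_v$ if $X=X'+z(v)$ for a loose set $X'$ of size $\cp(v)$;
\item \emph{packed} in $Z_v$ if it is loose or full.
\end{itemize}
The empty set is always loose.

\begin{lemma}\label{lem:basic}
The following hold in $Z_v$.
\begin{enumerate}
\item[(a)] A loose set is far from $v$ and has size at most $\cp(v)$. A full set has size $\cp(v)+1$.
\item[(b)] There is exactly one packed set of size $\cp(v)$ and exactly one of size $\cp(v)+1$.
\item[(c)] If $X$ is packed, then $X_x$ is packed for every child $x$, and $X$ is a configuration.
\end{enumerate}
\end{lemma}
\begin{proof}
We use induction on $|Z_v|$.

(a) Let $X$ be loose. If $X_x$ is loose, it is far from $x$ and hence from $v$.
If $X_x$ is full, then $\cp(x)+1\le\quo(x)$, so $x$ is deep and the additional vertex $z(x)$ is far from $v$ too.
The sizes follow, since $z(v)$ is not far from $v$ and thus lies in no loose set.

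(b) A loose set has size $\cp(v)$ exactly when $|X_x|=\quo(x)$ for every child $x$.
By induction there is exactly one choice for each $X_x$.

(c) The first claim needs proof only when $X=X'+z(v)$ is full and $z(v)=z(x)$ for a shallow child $x$.
Then $X'_x$ is loose of size $\cp(x)$, so $X_x$ is full.
Finally, every $X_x$ is a configuration, and all elements of $X$ but at most one are far from $v$.
So $X$ is a configuration.
\end{proof}

Tokens can leave and enter a packed set through its root without disturbing the others.
They can even do so along edges on which a second packed set prescribes the direction.

\begin{lemma}\label{lem:poppush}
Let $X$ and $Y$ be packed in $Z_v$.
\begin{enumerate}
\item[(a)] If $|X|>|Y|$, there is $s\in X\setminus Y$ such that $X-s$ is loose, $P(v,s)$ is far from $X-s$, and $|X_u|>|Y_u|$ for all $u\in P(v,s)$.
\item[(b)] If $|X|<|Y|$, there is $t\in Y\setminus X$ such that $X+t$ is packed, $P(v,t)$ is far from $X$, and $|X_u|<|Y_u|$ for all $u\in P(v,t)$.
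\end{enumerate}
\end{lemma}
\begin{proof}
We use induction on $|Z_v|$. The smaller of the two sets is loose.

(a) If $v\in X$, then $X$ is full with $z(v)=v$, and we take $s=v$.
Otherwise we choose a child $x$ with $|X_x|>|Y_x|$.
If $X$ is loose, any such child will do.
If $X$ is full, we take the child with $z(v)=z(x)$, which has $|X_x|=\quo(x)+1$.
Let $s$ be given by induction for $X_x$ and $Y_x$.
Then $X_x-s$ is packed and has size at most $\quo(x)$, so $X-s$ is loose and far from $v$.
Consequently $X\setminus X_x$ is far from all of $P(v,s)$.
The set $X_x-s$ is far from $v$, and it is far from $P(x,s)$ by induction.

(b) If $|X|=\cp(v)$, then $Y=X+z(v)$ by Lemma~\ref{lem:basic}(b), and we apply (a) with $X$ and $Y$ exchanged.
Otherwise let $Y'=Y$ if $Y$ is loose, and $Y'=Y-z(v)$ if $Y$ is full.
Then $Y'$ is loose and $|X|<|Y'|$, so some child $x$ has $|X_x|<|Y'_x|\le\quo(x)$.
Let $t$ be given by induction for $X_x$ and $Y'_x$.
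Then $X+t$ is loose, and $P(v,t)$ is far from $X$ as in (a).
The remaining claims follow from $Y'\subseteq Y$.
\end{proof}

Taking $Y=\emptyset$ in (a), we can bring a token of any nonempty packed set to the root and leave a loose set behind.
We call this a \emph{pop}.
Taking $Y$ full in (b), we can send an additional token from the root into any loose set and obtain a packed set.
We call this a \emph{push}.

The next lemma is our counterpart of the path-by-path reconfiguration in~\cite{Ito22}.
Its paths form a directed path matching from $X\setminus Y$ to $Y\setminus X$ when the edges are oriented by the sign of $w$.

\begin{lemma}\label{lem:matching}
Let $X$ and $Y$ be packed sets of equal size in $Z_v$.
Then $X$ can be transformed into $Y$ by $|X\setminus Y|$ path moves inside $Z_v$, in which every edge $e$ is traversed exactly $|w(e;X,Y)|$ times.
\end{lemma}
\begin{proof}
Suppose $X\ne Y$.
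It suffices to find $s\in X\setminus Y$ and $t\in Y\setminus X$ such that $X-s+t$ is packed, $P(s,t)$ is far from $X-s$, and $w(e;X,Y)>0$ for every edge $e$ of $P(s,t)$ directed from $s$ to $t$.
Indeed, this path move decreases $|w|$ by one on exactly these edges, and we can repeat.

We use induction on $|Z_v|$. Both sets are loose, since the full set is unique.
If $|X_x|=|Y_x|$ for all children $x$, we apply induction to a child with $X_x\ne Y_x$.
The tokens of $X\setminus X_x$ are far from $v$ and hence from $Z_x$, and the resulting set is loose.

Otherwise there are children $x$ and $y$ with $|X_x|>|Y_x|$ and $|X_y|<|Y_y|\le\quo(y)$.
Take $s\in Z_x$ from Lemma~\ref{lem:poppush}(a) and $t\in Z_y$ from Lemma~\ref{lem:poppush}(b).
Then $X-s+t$ is loose.
The set $X-s$ is far from $v$, the set $X_x-s$ is far from $P(s,x)$, and $X_y$ is far from $P(y,t)$.
Hence $X-s$ is far from $P(s,t)$.
The inequalities in Lemma~\ref{lem:poppush} say that $w$ is positive along $P(s,t)$.
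\end{proof}

We also need to change the root.

\begin{lemma}\label{lem:reroot}
Let $r$ and $r'$ be adjacent vertices of $Z$.
Let $X$ be packed in $(Z,r)$, with $|X|\le\cp(Z,r')+1$.
Then at most one path move inside $Z$ turns $X$ into a set that is packed in $(Z,r')$.
\end{lemma}
\begin{proof}
Deleting the edge $rr'$ splits $Z$ into rooted trees $(A,r)$ and $(B,r')$.
Call $Y\subseteq Z$ \emph{two-sided} if $Y\cap A$ is packed in $(A,r)$ and $Y\cap B$ is packed in $(B,r')$.
Its \emph{type} is $(|Y\cap A|,|Y\cap B|)$.

Every set $Y$ that is packed in $(Z,r)$ is two-sided.
For $B$ this is Lemma~\ref{lem:basic}(c).
If $Y$ is loose, or full with $z(Z,r)\in B$, then $Y\cap A$ is loose.
If $Y$ is full with $z(Z,r)\in A$, then $z(Z,r)=z(A,r)$, because the best candidate remains best when another candidate is discarded.
In this case $Y\cap A$ is full.
By symmetry, every set that is packed in $(Z,r')$ is two-sided.

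Suppose that a two-sided set is nonempty on one side and loose on the other.
A pop on the first side, a slide across $rr'$, and a push on the second side then form a single path move.
Indeed, on each side the stationary tokens are far from the part of the path on that side, which includes the root of that side.
The result is two-sided. We call this move a \emph{transfer}.

Let $q$ be the quota of $r$ as a child of $r'$, and let $c=\cp(B,r')$.
Then $\cp(A,r)\le q\le\cp(A,r)+1$ and $\cp(Z,r')=q+c$.
Every type $(i,j)$ satisfies $i\le q+1$ and $j\le c+1$.
A two-sided set is loose in $(Z,r')$ if and only if $i\le q$ and $j\le c$.

Suppose that $|X|\le q+c$ and $X$ is not loose in $(Z,r')$.
Its type has either $i=q+1$ and $j<c$, or $j=c+1$ and $i<q$.
In the first case $X\cap B$ is loose, and in the second $X\cap A$ is loose.
A transfer into that side makes $X$ loose in $(Z,r')$.

Suppose now that $|X|=q+c+1$, and let $F$ be the full set of $(Z,r')$.
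Each of $X$ and $F$ has type $(q+1,c)$ or $(q,c+1)$.
If the types differ, then $X$ has fewer tokens than $F$ on one side and is therefore loose there.
A transfer into that side makes the types equal.
Once they are equal, Lemma~\ref{lem:basic}(b), applied to both sides, shows that the set is $F$.
\end{proof}

\subsection{Vertices that tokens can reach}
For a set $U\supseteq I$, let $\CC(U)$ be the family of configurations reachable from $I$ by sequences that keep all tokens in $U$.
We call $U$ \emph{explored} if every vertex of $U$ belongs to some member of $\CC(U)$.
The set $I$ is explored, and every explored set is contained in $R(I)$.
The components of $T[U]$ are the \emph{zones} of $U$.
If $U$ is explored and $Z$ is a zone, then every member of $\CC(U)$ has exactly $k_Z=|I\cap Z|\ge1$ tokens in $Z$.

A configuration in a rooted tree can be much larger than the full set.
The next lemma shows that this never happens in a zone of an explored set.

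\begin{lemma}\label{lem:capacity}
Let $U$ be explored, let $Z$ be a zone with an arbitrary root, and let $v\in Z$.
Every $C\in\CC(U)$ satisfies $|C\cap Z_v|\le\cp(v)+1$.
If equality holds, then some token of $C\cap Z_v$ is at distance at most $\dist(v,z(v))$ from $v$.
\end{lemma}
\begin{proof}
We use induction on $|Z_v|$, for all $C$ simultaneously.
Call a child $x$ of $v$ \emph{overfull} in $C$ if $|C\cap Z_x|>\quo(x)$.
By induction, an overfull child is shallow and holds exactly $\quo(x)+1$ tokens, one of which is within distance
\[
 \dist(v,z(x))\le\dist(v,z(v))<d
\]
of $v$.
In particular, if $v\in C$ then no child is overfull, and the lemma holds for $C$.

Suppose $v\notin C$.
Since $U$ is explored, some sequence inside $U$ leads from $C$ to a configuration containing $v$.
Stop at the first such configuration.
Before the last slide, the number of tokens in each $Z_x$ is constant, and the last slide changes at most one of these numbers.
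No child is overfull at the end, so at most one child is overfull in $C$.
This gives the bound.
Equality requires an overfull child, which provides the desired token.
\end{proof}

For a zone $Z$ and a vertex $y\in V$, the \emph{gate} of $Z$ for $y$ is the vertex $g\in Z$ closest to $y$.
Every path from $y$ to $Z$ contains $g$.
All vertices of a connected set disjoint from $Z$ have the same gate.
For $y\notin Z$, we say that $Z$ \emph{blocks} $y$ if
\[
 k_Z=\cp(Z,g)+1\qquad\text{and}\qquad\dist(y,z(Z,g))<d.
\]

\begin{lemma}\label{lem:block}
Let $U$ be explored, let $Z$ be a zone, and let $C\in\CC(U)$.
\begin{enumerate}
\item[(a)] If $Z$ blocks $y$, then $C\cap Z$ is not far from $y$. In particular, $Z$ blocks no vertex of $U$.
\item[(b)] If $Z$ does not block $y\notin Z$, and $C\cap Z$ is packed in $Z$ rooted at its gate for $y$, then $C\cap Z$ is far from $y$.
\item[(c)] Suppose that for every zone $Z'\ne Z$, the set $C\cap Z'$ is packed in $Z'$ rooted at its gate for the vertices of $Z$. Then $C\setminus Z$ is far from $Z$.
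\end{enumerate}
\end{lemma}
\begin{proof}
The first claim in (a) is Lemma~\ref{lem:capacity} applied at the gate.
The second follows because every vertex of $U$ is occupied in some member of $\CC(U)$.
For (b), a loose set is far from the gate $g$.
A full set has the additional element $z(Z,g)$, which is far from $y$ since $Z$ does not block $y$.
For (c), apply (a) and (b) to each $Z'$ and each $y\in Z$.
\end{proof}

A configuration $C\in\CC(U)$ is \emph{$y$-packed} (for $U$) if, for every zone $Z$, the set $C\cap Z$ is packed in $Z$ rooted at its gate for $y$.
If $y$ lies in a zone, Lemma~\ref{lem:block}(c) lets us work in that zone as though there were no other tokens.

\begin{lemma}\label{lem:shift}
Let $U$ be explored and $yy'\in E$.
At most one path move inside $U$ turns a $y$-packed configuration $C$ into a $y'$-packed one.
A move is needed only if $y$ and $y'$ lie in the same zone $Z$.
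It then takes place in $Z$ and can be chosen to depend only on $Z$, $y$, $y'$, and $C\cap Z$.
\end{lemma}
\begin{proof}
A zone that does not contain both $y$ and $y'$ has the same gate for the two vertices.
If $Z$ contains both, then $k_Z\le\cp(Z,y')+1$ by Lemma~\ref{lem:capacity}.
Apply Lemma~\ref{lem:reroot} to $C\cap Z$. The move is valid in $C$ by Lemma~\ref{lem:block}(c).
\end{proof}

A vertex $v\notin U$ is \emph{available} if it has a neighbor in some zone $Z$ such that no zone other than $Z$ blocks $v$.

\begin{lemma}\label{lem:grow}
Let $U$ be explored.
\begin{enumerate}
\item[(a)] If no vertex is available, then $U=R(I)$.
\item[(b)] If $v$ is available and $C$ is $v$-packed for $U$, then $U+v$ is explored.
Moreover, two path moves turn $C$ into a configuration that is $v$-packed for $U+v$.
\end{enumerate}
\end{lemma}
\begin{proof}
(a) Suppose that some sequence from $I$ leaves $U$.
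Its first slide out of $U$ starts from a member of $\CC(U)$ and moves a token from a zone $Z$ to a vertex $v\notin U$.
The tokens of all other zones are far from $v$.
By Lemma~\ref{lem:block}(a), none of these zones blocks $v$, so $v$ is available.

(b) Let $Z$ be as in the definition, and let $g\in Z$ be the neighbor of $v$.
Then $g$ is the gate of $Z$ for $v$, and every other zone has the same gate for $g$ as for $v$.
By Lemma~\ref{lem:block}(b) and (c), $C\setminus Z$ is far from $Z+v$.
Pop a token $s$ from $C\cap Z$.
The remaining tokens of $Z$ are far from $g$, so the path move can be continued to $v$.
As $\CC(U)\subseteq\CC(U+v)$, this shows that $U+v$ is explored.

Let $Z^*$ be the zone of $U+v$ containing $v$, rooted at $v$.
The subtrees below $v$ are the old zones adjacent to $v$, rooted at their gates.
In each of them, $C-s$ induces a packed set that is far from $v$.
Such a set respects the quota, because the full set of a shallow child is not far from $v$.
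Hence $(C-s)\cap Z^*$ is loose, and we push the token on $v$ into it.
The other zones have not changed, so the push is valid by Lemma~\ref{lem:block}(c) applied to $U+v$.
\end{proof}

\begin{corollary}\label{cor:range}
Start with $U=I$ and add available vertices one at a time, in any order, as long as possible.
Then $U$ is explored throughout, and the process ends with $U=R(I)$.
For every $y\in V$, a configuration that is $y$-packed for $R(I)$ can be reached from $I$ by $O(n^2)$ path moves.
\end{corollary}
\begin{proof}
For $U=I$, every edge inside a zone has length at least $d$.
So for any choice of root all children are deep, and by induction the zone is its own full set.
Thus $I$ is $y$-packed for every $y$.
To add an available vertex $v$, we make the current configuration $v$-packed by fewer than $n$ applications of Lemma~\ref{lem:shift}, and then apply Lemma~\ref{lem:grow}(b).
After at most $n$ additions, $U=R(I)$ by Lemma~\ref{lem:grow}(a).
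Fewer than $n$ further applications of Lemma~\ref{lem:shift} give a $y$-packed configuration.
\end{proof}

\subsection{Necessary and sufficient conditions for yes-instances}
\begin{lemma}\label{lem:char}
We have $I\sim J$ if and only if {\rm (R1)} and {\rm (R2)} hold.
In that case $O(n^2)$ path moves suffice.
\end{lemma}
\begin{proof}
If $I\sim J$, then (R1) is immediate.
No slide uses an edge with an endpoint outside $R(I)$, which gives (R2).

Conversely, assume both conditions and put $U=R(I)=R(J)$.
This set is explored with respect to both $I$ and $J$.
For each zone $Z$, the difference $|I\cap Z|-|J\cap Z|$ is the sum of $w(e;I,J)$ over the edges $e$ leaving $Z$.
It is zero by (R2).

Fix a vertex $y$.
By Corollary~\ref{cor:range}, we reach $y$-packed configurations $C$ from $I$ and $D$ from $J$.
Now let $y$ follow a walk with at most $2n$ edges that visits every vertex of $T$.
At each step, apply Lemma~\ref{lem:shift} to both $C$ and $D$.
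When $y$ is in a zone $Z$ for the first time, $C\cap Z$ and $D\cap Z$ are packed sets of equal size in $(Z,y)$.
We then transform the former into the latter by Lemma~\ref{lem:matching}, which is valid by Lemma~\ref{lem:block}(c).
From then on $C$ and $D$ agree on $Z$, since Lemma~\ref{lem:shift} makes the same moves in $Z$ for both.
At the end of the walk, $C=D$.
This stage uses $O(n)$ path moves.
Reversing the moves made from $J$ completes a sequence from $I$ to $J$.
\end{proof}

\subsection{Algorithms}
It remains to establish the running times in Theorem~\ref{thm:tree}.

\subsubsection{Algorithm for checking the reconfigurability}
All values $w(e;I,J)$ are obtained from one traversal of $T$.
We compute $R(I)$, and likewise $R(J)$, by the process in Corollary~\ref{cor:range}.
Availability depends only on $U$ and the numbers $k_Z$, so no token has to be moved.
It suffices to find an available vertex, or to determine that none exists, in $O(n)$ time.

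First we compute $\cp(Z,g)$ and $h(Z,g)=\dist(g,z(Z,g))$ for every zone $Z$ and every $g\in Z$.
In the recurrence, the capacity is a sum over the children, and $h$ is a maximum over the shallow children (zero if there is none).
Keeping the sum and the two largest terms at each vertex lets us omit any one neighbor in constant time.
Hence one upward and one downward pass give the values for both sides of every edge of $Z$, and for every root, in $O(|Z|)$ time.

Next, for $v\notin U$ and a neighbor $x$ of $v$, define
\[
 \mu(v,x)=\dist(v,x)+
 \begin{cases}
  h(Z,x)&\text{if $x$ lies in a zone $Z$ with $k_Z=\cp(Z,x)+1$,}\\
  \infty&\text{if $x$ lies in a zone $Z$ with $k_Z\le\cp(Z,x)$,}\\
  \min\{\mu(x,x')\mid xx'\in E,\ x'\ne v\}&\text{if $x\notin U$,}
 \end{cases}
\]
where $\min\emptyset=\infty$.
Two passes again compute all these values in $O(n)$ time.

If a zone blocks $v$, then the path from its gate to $v$ has no internal vertex in $U$.
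Otherwise the zone would block that vertex too, contrary to Lemma~\ref{lem:block}(a).
It follows that $\mu(v,x)<d$ if and only if $v$ is blocked by a zone in the component of $T-v$ containing $x$.
If $x\in U$, this can only be the zone of $x$.
Therefore $v$ is available if and only if it has a neighbor $g\in U$ such that $\mu(v,x)\ge d$ for all its other neighbors $x$.
This is checked in time proportional to the degree of $v$.
Each of the at most $n$ rounds thus takes $O(n)$ time.

\subsubsection{Algorithm for constructing a reconfiguration sequence}
We carry out the $O(n^2)$ path moves of Lemma~\ref{lem:char}.
For each of them, we compute the capacities, the vertices $z(v)$, and the token counts of the rooted subtrees involved.
For Lemma~\ref{lem:matching} we also mark the subtrees on which the two sets differ.
This takes $O(n)$ time.
The proofs of Lemmas~\ref{lem:poppush}--\ref{lem:reroot} then locate the path by descending from the root, again in $O(n)$ time.
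Each path has fewer than $n$ edges.
Hence both the running time and the length are $O(n^3)$, which completes the proof of Theorem~\ref{thm:tree}.

\section{Polynomial-time algorithm for interval graphs}
On an interval graph the tokens keep their left-to-right order, so we can compute a separate range for each token.
For this we adapt the technique of pushing tokens to extreme positions, used for $d=2$ by Bonamy and Bousquet~\cite{BB17} and by Bria\'nski et al.~\cite{Bri21}.

\begin{theorem}\label{thm:interval}
\DTS\ on interval graphs can be solved in polynomial time, even if $d\ge2$ is part of the input.
\end{theorem}
\begin{proof}
Represent each vertex $v$ by an interval $[l(v),r(v)]$.
The intervals of the vertices within distance $d-2$ of $u$ have a connected union. Let $\rho(u)$ be its right endpoint.
A vertex is within distance $d-1$ of $u$ exactly when its interval meets this union.
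So if $r(u)<l(v)$, then $u$ and $v$ are far if and only if $\rho(u)<l(v)$.
The configurations of size $k$ are therefore the tuples $(x_1,\dots,x_k)$ with $\rho(x_i)<l(x_{i+1})$ for all $i<k$.
A sliding token keeps its index, because the union of its old and new intervals is an interval that meets no other token.

Starting from $I$, we maintain a configuration $(x_1,\dots,x_k)$ and connected sets $K_i\ni x_i$, initially $K_i=\{x_i\}$.
To \emph{visit} $i$ is to replace $K_i$ by the component containing $x_i$ of the subgraph induced by
\[
 \{v\mid\rho(x_{i-1})<l(v)\text{ and }\rho(v)<l(x_{i+1})\},
\]
where conditions involving the indices $0$ and $k+1$ are omitted.
Token $i$ can then move to any vertex of $K_i$.
A \emph{round} first visits $1,\dots,k$, moving token $i$ after its visit to a vertex of $K_i$ with minimum $\rho$.
It then visits $k,\dots,1$, moving token $i$ after its visit to a vertex of $K_i$ with maximum $l$.
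Ties are broken by a fixed order.

Whenever $i$ is visited, we have $\rho(x_{i-1})=\min_{K_{i-1}}\rho$ and $l(x_{i+1})=\max_{K_{i+1}}l$.
By induction over the visits, the conditions on $v$ only get weaker, and no $K_i$ ever shrinks.
Thus one of the first $kn+1$ rounds changes no $K_i$.
We stop after this round and call the resulting configuration $I^*$.
Each $K_i$ is now a component of the subgraph induced by
\[
 \Bigl\{v\Bigm|\min_{K_{i-1}}\rho<l(v)\text{ and }\rho(v)<\max_{K_{i+1}}l\Bigr\}.
\]
Consequently, every slide preserves the property that token $i$ lies in $K_i$ for all $i$.
The configuration $I$ has this property.
So $K_i$ is exactly the set of positions of token $i$ in the configurations reachable from $I$.
These sets determine $I^*$, which therefore depends only on the equivalence class of $I$.
Since also $I\sim I^*$, we have $I\sim J$ if and only if $I^*=J^*$.
\end{proof}

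\begin{thebibliography}{99}
\bibitem{Bel21} R.~Belmonte, E.~J.~Kim, M.~Lampis, V.~Mitsou, Y.~Otachi, and F.~Sikora. Token sliding on split graphs. \emph{Theory Comput. Syst.} 65, 2021.
\bibitem{BB17} M.~Bonamy and N.~Bousquet. Token sliding on chordal graphs. In \emph{WG 2017}. arXiv:1605.00442.
\bibitem{BMNS22} N.~Bousquet, A.~E.~Mouawad, N.~Nishimura, and S.~Siebertz. A survey on the parameterized complexity of the independent set and (connected) dominating set reconfiguration problems. arXiv:2204.10526, 2022.
\bibitem{Bri21} M.~Bria\'nski, S.~Felsner, J.~Hodor, and P.~Micek. Reconfiguring independent sets on interval graphs. In \emph{MFCS 2021}. arXiv:2105.03402.
\bibitem{CDP08} G.~C\u{a}linescu, A.~Dumitrescu, and J.~Pach. Reconfigurations in graphs and grids. \emph{SIAM J. Discrete Math.} 22, 2008.
\bibitem{Cal26} A.~Calvi, P.~Le~Bodic, S.~McGuire, and E.~Lam. Optimal unlabeled pebble motion on trees and its application to multi-agent path finding. arXiv:2603.23503, 2026.
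\bibitem{Dem15} E.~D.~Demaine, M.~L.~Demaine, E.~Fox-Epstein, D.~A.~Hoang, T.~Ito, H.~Ono, Y.~Otachi, R.~Uehara, and T.~Yamada. Linear-time algorithm for sliding tokens on trees. \emph{Theoret. Comput. Sci.} 600, 2015.
\bibitem{FP24} M.~C.~Francis and V.~Prabhakaran. Token sliding independent set reconfiguration on block graphs. arXiv:2410.07060, 2024.
\bibitem{HD05} R.~A.~Hearn and E.~D.~Demaine. PSPACE-completeness of sliding-block puzzles and other problems through the nondeterministic constraint logic model of computation. \emph{Theoret. Comput. Sci.} 343, 2005.
\bibitem{Hoa23} D.~A.~Hoang. On the complexity of distance-$d$ independent set reconfiguration. arXiv:2208.07199. Preliminary version in \emph{WALCOM 2023}.
\bibitem{Hoa26} D.~A.~Hoang. A polynomial-time algorithm for $k$-path vertex cover reconfiguration on trees under token sliding. arXiv:2610.31261, 2026.
\bibitem{Ito22} T.~Ito, Y.~Iwamasa, Y.~Kobayashi, Y.~Nakahata, Y.~Otachi, M.~Takahashi, and K.~Wasa. Independent set reconfiguration on directed graphs. In \emph{MFCS 2022}.
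\bibitem{KMM12} M.~Kami\'nski, P.~Medvedev, and M.~Milani\v{c}. Complexity of independent set reconfigurability problems. \emph{Theoret. Comput. Sci.} 439, 2012.
\bibitem{Nis18} N.~Nishimura. Introduction to reconfiguration. \emph{Algorithms} 11(4), 2018.
\bibitem{Sie18} S.~Siebertz. Reconfiguration on nowhere dense graph classes. \emph{Electron. J. Combin.} 25(3), 2018.
\bibitem{STO26} T.~Suzuki, Y.~Tamura, and K.~Okumura. Distance-constrained unlabeled multi-agent pathfinding. arXiv:2605.11503, 2026.
\end{thebibliography}
\end{document}
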